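# Role of atom escape in dissociation of trapped molecular condensates: long-time correlations and the amplification threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dissociation of an inhomogeneous Bose-Einstein condensate of molecules in the undepleted molecular-field approximation, at arbitrary gain and in one, two and three dimensions. When the condensate size $R$ is large compared with the atomic wavelength $2\pi/k_0$, we prove that the atom-atom correlations are given by independent one-dimensional problems on straight lines through the source. For fermionic atoms the error bound is uniform over all times. For bosonic atoms below the amplification threshold it is uniform up to times of order $mR^2/\hbar$. We determine this threshold for a general density profile; for a Thomas-Fermi condensate it is $\chi\sqrt{\rho_0}\,R_{\max}=\hbar k_0/m$. We also obtain the stationary correlation functions and the relative number squeezing. In one dimension, the degradation caused by inhomogeneity at short times is transient, and the squeezing becomes perfect for every profile.

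## I. Introduction

Parametric down-conversion produces photon pairs whose correlations reflect the shape of the pump. Dissociation of a molecular Bose-Einstein condensate (BEC) is its counterpart for atoms, which may be bosons or fermions. For a uniform, undepleted condensate, each pair of opposite momenta evolves separately and the solution is elementary [1,2]. A trapped condensate differs in two ways: it mixes the momentum modes, and the atoms leave it.

Ögren and Kheruntsyan [3,4] analyzed the mode mixing by a Taylor expansion in time. They found the back-to-back (BB) and collinear (CL) correlation functions and the relative number squeezing for $t\ll1/g_0$, where $g_0$ is the peak atom-molecule coupling. At that order there is no Bose enhancement, Pauli blocking or atomic motion. Later times have been treated numerically [3,5].

Parts of the long-time problem have been studied elsewhere. Perturbative theories of condensate collisions include the atomic motion but not the gain [6]. Vardi and Moore [7] modeled escape by a loss rate and obtained an amplification threshold that contains a fitting parameter. Such a threshold is seen in matter-wave jet emission [8,9]. Stationary solutions are known for uniform one-dimensional sources, namely the backward-wave oscillator [10,11] and its atomic analog [12].

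The purpose of this article is to include inhomogeneity, gain and escape together, with a controlled error and no adjustable parameter. Our small parameter is $1/k_0R$ rather than $g_0t$. We prove a reduction to straight lines that is uniform in time, derive the sharp bosonic threshold, and find the correlations after many transit times.

The reduction is the approximation introduced by Andreev for superconductors [13]. The resulting equations are of Zakharov-Shabat type, and their critical area $\pi/2$ on a single line is known [10,14]. The underlying Volterra norm $2/\pi$ also fixes the optimal constant in high-frequency Helmholtz estimates [15]. What we add is the proof that these line problems govern the full Schrödinger dynamics at long times, and the consequences for the correlations.

Section II defines the model and Sec. III states the general results. Section IV applies them to Thomas-Fermi (TF) and Gaussian profiles, and Sec. V is a summary. The proofs are in Appendixes A–C.

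## II. Dissociation in the undepleted molecular-field approximation

### A. Heisenberg equations

We use the model of Ref. [3] in $D=1,2,3$ dimensions. The coupling is $g(\mathbf x)=\chi\sqrt{\rho_0(\mathbf x)}$, where $\rho_0(\mathbf x)$ is the molecular density. The detuning $\Delta<0$ fixes the resonant momentum $k_0=\sqrt{2m|\Delta|/\hbar}$ and the velocity $v=\hbar k_0/m$.

We measure lengths in units of a source size $R$ and times in units of $R/v$, and set $\kappa=k_0R$. The atomic fields start in the vacuum and obey

$$
\partial_t\hat\Psi_1=-ih\hat\Psi_1\pm g\hat\Psi_2^\dagger,\qquad
\partial_t\hat\Psi_2^\dagger=ih\hat\Psi_2^\dagger+g\hat\Psi_1 . \tag{1}
$$

Here $h=\xi(-i\nabla)$ with $\xi(\mathbf k)=(k^2-\kappa^2)/2\kappa$. Upper signs refer to bosons and lower signs to fermions.

Define $n_j(\mathbf k,\mathbf k')=\langle\hat a_j^\dagger(\mathbf k)\hat a_j(\mathbf k')\rangle$, $n_j(\mathbf k)=n_j(\mathbf k,\mathbf k)$ and $m_{12}(\mathbf k,\mathbf k')=\langle\hat a_1(\mathbf k)\hat a_2(\mathbf k')\rangle$. Wick's theorem gives

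$$
g^{(2)}_{12}=1+\frac{|m_{12}(\mathbf k,\mathbf k')|^2}{n_1(\mathbf k)n_2(\mathbf k')},\qquad
g^{(2)}_{jj}=1\pm\frac{|n_j(\mathbf k,\mathbf k')|^2}{n_j(\mathbf k)n_j(\mathbf k')} . \tag{2}
$$

For indistinguishable bosons the densities $n_1$ and $m_{11}$ equal the bosonic $n_1$ and $m_{12}$ found below.

### B. Density profiles

Write $\langle x\rangle=(1+|\mathbf x|^2)^{1/2}$ and $\|f\|_\pm=\|\langle x\rangle^{\pm3}f\|_{L^2}$. We assume that $g\ge0$, that $g\not\equiv0$, and that $\langle x\rangle^6g$ is bounded and uniformly Hölder continuous with exponent $1/2$. This includes anisotropic TF and Gaussian profiles.

We let $\kappa\to\infty$ with the scaled $g$ fixed, so that $g_0R/v$ is arbitrary. Errors are measured by

$$
\delta_\kappa=\kappa^{-1/2}+\sup_{|\mathbf a|\le\kappa^{-1/2}}\|g(\cdot+\mathbf a)-g\|_+ . \tag{3}
$$

In general $\delta_\kappa=O(\kappa^{-1/4})$. For a Gaussian, $\delta_\kappa=O(\kappa^{-1/2})$. For a TF profile, $|\nabla g|^2$ diverges as the inverse distance to the edge, and $\delta_\kappa=O(\sqrt{\ln\kappa/\kappa})$.

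### C. Exact representation of the densities

Choose an emission direction $\hat{\mathbf n}$ and write $\mathbf x=s\hat{\mathbf n}+\mathbf b$ with $\mathbf b\perp\hat{\mathbf n}$. We label momenta near $\kappa\hat{\mathbf n}$ by $p=(\omega,\mathbf q)$, where $\omega$ is the exact energy offset and $\mathbf q$ is the transverse momentum:

$$
\mathbf k=\hat{\mathbf n}\sqrt{\kappa^2+2\kappa\omega-q^2}+\mathbf q,\qquad \xi(\mathbf k)=\omega . \tag{4}
$$

In 1D, $\mathbf b$, $\mathbf q$ and the integrals over them are absent. We collect the densities in the matrix

$$
\Gamma(p,p';t)=\begin{pmatrix}\pm n_1(\mathbf k',\mathbf k)&m_{12}(\mathbf k,-\mathbf k')\\ m_{12}(\mathbf k',-\mathbf k)^*&n_2(-\mathbf k,-\mathbf k')\end{pmatrix}.
$$

Equation (1) reads $\partial_t\hat\Phi=B^\dagger\hat\Phi$, where $\hat\Phi=(\hat\Psi_1,\hat\Psi_2^\dagger)^T$ and

$$
B=ih\sigma_3+gS,\qquad S=\begin{pmatrix}0&1\\ \pm1&0\end{pmatrix}.
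$$

The covariance is $\langle\hat\Phi\hat\Phi^\dagger\rangle=e^{tB^\dagger}\Pi e^{tB}$ with $\Pi=\mathrm{diag}(1,0)$, and $\Gamma$ is the momentum kernel of $\langle\hat\Phi\hat\Phi^\dagger\rangle-\Pi$. Since $B^\dagger\Pi+\Pi B=g\sigma_1$,

$$
\Gamma_{ij}(p,p';t)=\int_0^t dt'\,\langle\Xi_{p,i}(t'),\,g\sigma_1\,\Xi_{p',j}(t')\rangle . \tag{5}
$$

Here $\Xi_{p,j}(t)=e^{tB}(2\pi)^{-D/2}e^{i\mathbf k\cdot\mathbf x}\mathbf e_j$, and $\mathbf e_1,\mathbf e_2$ are the unit spinors.

Equation (5) involves the modes only where $g\neq0$. Diffraction after the atoms have left the source therefore causes no error, which is what makes a uniform estimate possible.

## III. Analytic treatment beyond the short-time limit

### A. Reduction to straight lines

Removing the carrier $e^{i\kappa s}$ turns $ih$ into $\partial_s-i\nabla^2/2\kappa$. Dropping the last term gives $B_0=\sigma_3\partial_s+gS$. On each line $\mathbf b=\text{const}$, let $Y_{\omega,j}=(u,w)^T$ solve

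$$
(\partial_t-\partial_s)u=gw,\qquad(\partial_t+\partial_s)w=\pm gu,\qquad Y_{\omega,j}|_{t=0}=e^{i\omega s}\mathbf e_j . \tag{6}
$$

The corresponding densities are

$$
\Gamma^0_{ij}=\int_0^tdt'\int\frac{d^D\mathbf x}{(2\pi)^D}\,g\,e^{i(\mathbf q'-\mathbf q)\cdot\mathbf b}\,Y_{\omega,i}^\dagger\sigma_1Y_{\omega',j}. \tag{7}
$$

To lowest order in $t$, $\Gamma^0_{12}$ and $\pm\Gamma^0_{11}$ are the Fourier transforms of $tg$ and $t^2g^2$. These are the results of Ref. [3].

For each line $\ell$, define the area $A_\ell=\int_\ell g\,ds$, and let $A_{\max}=\sup_\ell A_\ell$. For $\eta\geq0$, define

$$
(T_\ell(\eta)f)(s)=\sqrt{g(s)}\int_{-\infty}^s e^{-\eta(s-s')}\sqrt{g(s')}f(s')\,ds',\qquad
\beta(\eta)=\sup_\ell\|T_\ell(\eta)\| . \tag{8}
$$

These compact operators depend continuously on $(\ell,\eta)$ and tend to zero for distant lines, so the supremum is attained. Their kernels are nonnegative and decrease with $\eta$. Hence $\beta$ is continuous and strictly decreasing, and $\beta(\eta)\le\|g\|_\infty/\eta$.

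The change of variable $s\mapsto\int^s g$ turns $T_\ell(0)$ into integration on $[0,A_\ell]$, whose norm is $2A_\ell/\pi$. Thus $\beta(0)=2A_{\max}/\pi$. If $A_{\max}>\pi/2$, let $\lambda_*>0$ be the root of $\beta(\lambda_*)=1$. Otherwise put $\lambda_*=0$.

**Theorem 1.** *Let $p,p'$ lie in a fixed bounded set. For sufficiently large $\kappa$,*

$$
|\Gamma_{ij}(p,p';t)-\Gamma^0_{ij}(p,p';t)|\le C\,\delta_\kappa\,(1+t)\,e^{2\eta_0t} \tag{9}
$$

*in each of the following cases:*

1. *Fermions, with $\eta_0=0$ and all $t\ge0$.*
2. *Bosons with $A_{\max}<\pi/2$, with $\eta_0=0$ and $0\le t\le c\kappa$.*
3. *Bosons with $A_{\max}\ge\pi/2$, with any fixed $\eta_0>\lambda_*$ and all $t\ge0$.*

*The constants $C,c>0$ do not depend on $\kappa$, $t$ or $\hat{\mathbf n}$.*

In cases 1 and 2 the densities themselves grow like $t$, so the relative error does not accumulate. The time $c\kappa$ is $c\,mR^2/\hbar$ in physical units. This is the scale on which even a noninteracting molecular condensate spreads after release.

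### B. Threshold for bosonic amplification

**Theorem 2.** *For bosons, let $\Lambda_\kappa$ be the supremum of the real part of the spectrum of $B$. Then $\Lambda_\kappa\to\lambda_*$ as $\kappa\to\infty$. Moreover, for large $\kappa$:*

- *If $A_{\max}<\pi/2$, then $\Lambda_\kappa\le C/\kappa$.*
- *If $A_{\max}>\pi/2$, then $B$ has a real eigenvalue $\lambda_\kappa\to\lambda_*>0$, and the total atom number is at least $\frac12e^{2\lambda_\kappa t}-1$.*

In physical units the threshold is therefore

$$
\max_\ell\int_\ell\chi\sqrt{\rho_0(\mathbf x)}\,ds=\frac{\pi}{2}\,\frac{\hbar k_0}{m}. \tag{10}
$$

### C. Stationary densities and relative number squeezing

The stationary form of Eq. (6) is

$$
u'=i\omega u-gw,\qquad w'=-i\omega w\pm gu . \tag{11}
$$

Define $r(\omega,\mathbf b)$ and $\tau(\omega,\mathbf b)$ by the solution that behaves as $(\tau e^{i\omega s},0)$ for $s\to-\infty$ and as $(e^{i\omega s},re^{-i\omega s})$ for $s\to+\infty$. Put

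$$
\mathcal N=|r|^2,\qquad\mathcal M=\pm r^*\tau .
$$

Conservation of $|u|^2\pm|w|^2$ gives

$$
|\mathcal M|^2=\mathcal N(1\pm\mathcal N). \tag{12}
$$

Since $g$ is real, $\mathcal N$ is even in $\omega$. We use the notation

$$
\widetilde F(\omega,\mathbf q)=\int \frac{d^{D-1}\mathbf b}{(2\pi)^{D-1}}\,e^{i\mathbf q\cdot\mathbf b}F(\omega,\mathbf b),\qquad I_t(x)=\int_0^te^{ixt'}dt' .
$$

To measure squeezing, consider a fixed bin $|\omega|\le\Omega$, $\mathbf q\in\mathcal Q$, with $\mathcal Q$ bounded. Let $\hat N_1$ count atoms of species 1 in this bin, and let $\hat N_2$ count atoms of species 2 at the opposite momenta. We use the Poissonian normalization for both statistics:

$$
V=\frac{\mathrm{Var}(\hat N_1-\hat N_2)}{\langle\hat N_1+\hat N_2\rangle}.
$$

**Theorem 3.** *In cases 1 and 2 of Theorem 1, for $t\geq1$ and with errors $O(\delta_\kappa t+\sqrt t)$,*

$$
\begin{aligned}
2\pi\,n_1(\mathbf k',\mathbf k)&=I_t(\omega'-\omega)\,\widetilde{\mathcal N}(\omega,\mathbf q'-\mathbf q),\\
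2\pi\,n_2(-\mathbf k,-\mathbf k')&=I_t(\omega-\omega')\,\widetilde{\mathcal N}(\omega,\mathbf q'-\mathbf q),\\
2\pi\,m_{12}(\mathbf k,-\mathbf k')&=I_t(-\omega-\omega')\,\widetilde{\mathcal M}(\omega,\mathbf q'-\mathbf q).
\end{aligned} \tag{13}
$$

*For large $\kappa$ and $t$ in the same range,*

$$
V=1-\frac{\displaystyle\int_{-\Omega}^{\Omega}d\omega\iint_{\mathcal Q^2}d\mathbf q\,d\mathbf q'\,\big(|\widetilde{\mathcal M}|^2\mp|\widetilde{\mathcal N}|^2\big)(\omega,\mathbf q'-\mathbf q)}{\displaystyle|\mathcal Q|\int_{-\Omega}^{\Omega}d\omega\,\widetilde{\mathcal N}(\omega,0)}+O(\delta_\kappa+t^{-1/2}). \tag{14}
$$

### D. Atom-atom correlations

Substituting Eq. (13) into Eq. (2) gives

$$
g^{(2)}_{12}(\mathbf k,-\mathbf k')\simeq1+\mathrm{sinc}^2\!\Big[\frac{(\omega+\omega')t}{2}\Big]\,\frac{|\widetilde{\mathcal M}(\omega,\mathbf q'-\mathbf q)|^2}{\widetilde{\mathcal N}(\omega,0)\,\widetilde{\mathcal N}(\omega',0)}, \tag{15}
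$$

$$
g^{(2)}_{11}(\mathbf k,\mathbf k')\simeq1\pm\mathrm{sinc}^2\!\Big[\frac{(\omega-\omega')t}{2}\Big]\,\frac{|\widetilde{\mathcal N}(\omega,\mathbf q'-\mathbf q)|^2}{\widetilde{\mathcal N}(\omega,0)\,\widetilde{\mathcal N}(\omega',0)}, \tag{16}
$$

where $\mathrm{sinc}\,x=\sin x/x$. The errors are $O(\delta_\kappa+t^{-1/2})$ wherever the denominators stay away from zero.

Two features differ from the short-time limit. First, the radial correlation width is of order $1/vt$ in physical units, rather than $1/R$. Second, the BB peak has moved from $\omega'=\omega$, which expresses momentum conservation, to $\omega'=-\omega$, which expresses energy conservation.

At resonance, $\omega=0$, the variable $\int^sg$ solves Eq. (11) for any profile. With $A$ the area of the line,

$$
(\mathcal N,\mathcal M)=\begin{cases}(\tan^2A,\ \tan A\sec A),&\text{bosons},\\ (\tanh^2A,\ \tanh A\,\mathrm{sech}\,A),&\text{fermions}.\end{cases} \tag{17}
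$$

## IV. Explicit results for trapped condensates

In this section we return to physical units. Stationary formulas for bosons apply below threshold.

### A. Thomas-Fermi density profiles

Let $g=g_0(1-\sum_ix_i^2/R_i^2)^{1/2}$ inside the condensate. Let $R_{\hat{\mathbf n}}=(\sum_i\hat n_i^2/R_i^2)^{-1/2}$ be its radius along $\hat{\mathbf n}$, and let $\varrho\in[0,1]$ be the normalized radial coordinate of $\mathbf b$ in its shadow. Then

$$
A=A_0(1-\varrho^2),\qquad A_0=\frac{\pi g_0R_{\hat{\mathbf n}}}{2v}. \tag{18}
$$

By Eq. (10), the bosonic threshold in every dimension is

$$
g_0R_{\max}=v, \tag{19}
$$

where $R_{\max}$ is the largest TF radius.

#### 1. One dimension

The resonant BB peak is

$$
g^{(2)}_{12}(k_0,-k_0)\simeq\begin{cases}1+1/\sin^2A_0,&\text{bosons},\\ \coth^2A_0,&\text{fermions}.\end{cases} \tag{20}
$$

More generally, for any profile and wherever $\mathcal N(\omega)>0$, Eq. (12) gives a peak value $2+1/\mathcal N$ for bosons and $1/\mathcal N$ for fermions. These are the maximal values, attained by a uniform system with mode occupation $\mathcal N$ [1,3].

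Equation (12) also makes the fraction in Eq. (14) equal to one. Hence, for every profile and every fixed bin centered on resonance,

$$
V=O\big(\delta_\kappa+\sqrt{R/vt}\,\big). \tag{21}
$$

The short-time result for a small bin of width $\Delta k$ is $V\simeq1-3\pi\Delta kR/32$ [3], which is close to shot noise. The same bin becomes perfectly squeezed once the emitted pulse is much longer than the source.

#### 2. Two dimensions

With $\Sigma$ the width of the shadow,

$$
\widetilde{\mathcal N}(0,q)=\frac{\Sigma}{2\pi}\int_0^1d\varrho\,\mathcal N\cos(q\Sigma\varrho/2),
$$

where $\mathcal N$ is given by Eqs. (17) and (18). The same formula holds for $\mathcal M$. For $A_0\ll1$ the resonant BB peak is approximately $1+25/(16A_0^2)$.

#### 3. Three dimensions

The shadow has area $\Sigma=\pi R_xR_yR_z/R_{\hat{\mathbf n}}$, and $A$ is uniformly distributed over $[0,A_0]$ on it. The averages of Eq. (17) are therefore elementary. With $\mathbf k_0=k_0\hat{\mathbf n}$,

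$$
n_j(\mathbf k_0)\simeq\frac{\Sigma vt}{(2\pi)^3}\times\begin{cases}A_0^{-1}\tan A_0-1,&\text{bosons},\\ 1-A_0^{-1}\tanh A_0,&\text{fermions},\end{cases} \tag{22}
$$

$$
g^{(2)}_{12}(\mathbf k_0,-\mathbf k_0)\simeq1+\begin{cases}\left(\dfrac{1-\cos A_0}{\sin A_0-A_0\cos A_0}\right)^2,&\text{bosons},\\[3mm] \left(\dfrac{\cosh A_0-1}{A_0\cosh A_0-\sinh A_0}\right)^2,&\text{fermions}.\end{cases} \tag{23}
$$

Both peaks are approximately $1+9/(4A_0^2)$ for $A_0\ll1$. The bosonic peak tends to 2 as $A_0\to\pi/2$. For strongly coupled fermions, Pauli blocking makes the resonant flux proportional to the shadow area and independent of the molecular density.

For the transverse widths, take $\hat{\mathbf n}$ along one principal axis and $\mathbf q$ along another, and put $z=qR_i$. Then $\widetilde{\mathcal N}(0,\mathbf q)\propto\int_0^1\mathcal N\,J_0(z\varrho)\varrho\,d\varrho$, and likewise for $\mathcal M$.

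For $A_0\to0$ we have $\mathcal M\propto1-\varrho^2$ and $\mathcal N\propto(1-\varrho^2)^2$. For fermions with $A_0\to\infty$, $\mathcal N\to1$ on the shadow, while $\mathcal M$ concentrates on its rim. The resulting amplitudes, and the half-widths at half maximum of their squares, are:

| Regime | BB amplitude | CL amplitude | $w^{\rm(BB)}R_i$ | $w^{\rm(CL)}R_i$ |
|---|---|---|---|---|
| Short times [3] | $J_2(z)/z^2$ | $J_{5/2}(z)/z^{5/2}$ | 1.99 | 2.16 |
| Stationary, $A_0\to0$ | $J_2(z)/z^2$ | $J_3(z)/z^3$ | 1.99 | 2.31 |
| Stationary fermions, $A_0\to\infty$ | $J_0(z)$ | $J_1(z)/z$ | 1.13 | 1.62 |

The limits in $A_0$ are taken after those in $\kappa$ and $t$.

### B. Gaussian density profiles

For $\rho_0(\mathbf x)=\rho_0\exp(-\sum_ix_i^2/2S_i^2)$, the central line along axis $i$ has area $A_0=2\sqrt\pi\,g_0S_i/v$. The bosonic threshold is therefore

$$
g_0S_{\max}=\frac{\sqrt\pi}{4}\,v . \tag{24}
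$$

Equations (20) and (21) hold in 1D with this $A_0$. In 3D, for emission along $z$, the resonant density and BB peak follow from Eq. (17) with the measure $d^2\mathbf b=4\pi S_xS_y\,dA/A$ on $0<A<A_0$.

## V. Summary

We have extended the analytic theory of dissociation of inhomogeneous molecular condensates from $g_0t\ll1$ to arbitrary gain and to times long compared with the transit time. The largest line integral of the coupling decides whether bosonic atoms are amplified. Below that threshold, and always for fermions, the emission becomes stationary. Inhomogeneity then limits the number squeezing only through the transverse directions.

All statements concern the model (1), which omits depletion, collisions and changes of the molecular profile. The emitted atoms must therefore remain a small fraction of the molecules. At fixed $g$, this is arranged by increasing $\rho_0$ and reducing $\chi$.

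The results are asymptotic in $k_0R$. We have not evaluated the constants in the error bounds, which deteriorate at large $A_{\max}$ and near threshold. For bosons below threshold we have not excluded growth on times longer than $mR^2/\hbar$. Above threshold we control the growth rate, and the correlations at each fixed $vt/R$.

## Appendix A: Resolvent estimates

We use scaled units. Throughout, $\lambda=\eta+iE$ with $\eta>\eta_0$, and $\eta_0$ is as in Theorem 1. Define

$$
G=(\lambda-ih\sigma_3)^{-1},\qquad\mathcal R=(\lambda-B)^{-1}.
$$

Let $G_{\mathbf k}$ and $\mathcal R_{\mathbf k}$ be the same operators with $\xi$ replaced by its tangent plane at $\mathbf k$. The assumptions on $g$ imply

$$
\|gf\|_+\le C\|f\|_-,\qquad|g(\mathbf x+\mathbf a)-g(\mathbf x)|\le C|\mathbf a|^{1/2}\langle a\rangle^6\langle x\rangle^{-6}. \tag{A1}
$$

### 1. Free motion

Let $\zeta$ be a real polynomial of degree at most two, with Hessian of norm at most one. If $|\nabla\zeta|\ge1/4$ on the Fourier support of $f$, then

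$$
\|e^{it\zeta(-i\nabla)}f\|_-\le C\langle t\rangle^{-3}\|f\|_+ . \tag{A2}
$$

To see this, pair with a function $F$ and integrate by parts three times in Fourier space along $\nabla\zeta/|\nabla\zeta|^2$. The result follows because $\|F\|_+$ is equivalent to the $H^3$ norm of the Fourier transform of $F$.

Now let $|\mathbf k|\ge\kappa/2$, and let the Fourier support of $f$ lie within $\kappa/4$ of $\mathbf k$. Interpolate linearly between $\xi$ and its tangent plane in $G=\int_0^\infty e^{-\lambda t+ith\sigma_3}dt$. Differentiating in the interpolation parameter produces a factor $t(-i\nabla-\mathbf k)^2/2\kappa$. Since $t\langle t\rangle^{-3}$ is integrable, Eq. (A2) gives

$$
\|(G-G_{\mathbf k})f\|_-\le C\kappa^{-1}\|(-i\nabla-\mathbf k)^2f\|_+ . \tag{A3}
$$

### 2. Motion on a line

Put $v_k=|\mathbf k|/\kappa$. We claim that there is a $\vartheta\in(0,1/4)$ such that, for $|v_k-1|\le\vartheta$, the function $y=\mathcal R_{\mathbf k}f$ satisfies

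$$
\sup_s|y|\le C\int|f|\,ds\ \text{ on each line parallel to }\mathbf k,\qquad\|y\|_-\le C\|f\|_+ . \tag{A4}
$$

The second bound follows from the first by the Cauchy-Schwarz inequality. After removing a common phase factor, $y=(u,w)^T$ solves

$$
\lambda u-v_ku'-gw=f_1,\qquad\lambda w+v_kw'\mp gu=f_2 .
$$

*Fermions.* The generator is skew-adjoint, so $\eta\int|y|^2\le\|y\|_\infty\|f\|_1$. The equations also give

$$
\tfrac12v_k(|y|^2)'\le(\eta+g)|y|^2+|y||f| .
$$

Integrating from $-\infty$ and applying Gronwall's inequality yields $\|y\|_\infty\le(4/v_k)e^{2A_{\max}/v_k}\|f\|_1$.

*Bosons.* The kernels of the two entries of $\sqrt g\,G_{\mathbf k}\sqrt g$ have the same modulus as those of $v_k^{-1}T_\ell(\eta/v_k)$ and its transpose. Because $\beta(\eta_0)<1$, we can choose $\vartheta$ so that

$$
\|\sqrt g\,G_{\mathbf k}\sqrt g\|\le(1-\vartheta)^{-1}\beta\big(\eta_0/(1+\vartheta)\big)<1 .
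$$

The Neumann series for $\sqrt g\,y$ then converges. Combining it with $\|G_{\mathbf k}f\|_\infty\le\|f\|_1/v_k$ proves Eq. (A4).

### 3. The full resolvent near resonance

Set $\alpha=\vartheta/8$. We show that, for large $\kappa$,

$$
\|\mathcal Rf\|_-\le C\|f\|_+\qquad(|E|\le\alpha\kappa). \tag{A5}
$$

The operator $GgS$ is compact on $L^2$. By the Fredholm alternative, it suffices to prove the bound for $L^2$ solutions of $y=G(gSy+f)$.

We localize in momentum, in the manner of the IMS formula [16]. Choose a smooth $\psi$ supported in the unit ball, with $\|\psi\|_{L^2}=1$. For $L\ge1$ put

$$
\psi_{\mathbf k}=L^{-D/2}\,\psi\big((-i\nabla-\mathbf k)/L\big).
$$

Plancherel's theorem in $\mathbf k$ gives

$$
\int d\mathbf k\,\|\psi_{\mathbf k}F\|_\pm^2=\int d\mathbf a\,L^D|\check\psi(L\mathbf a)|^2\,\|F(\cdot-\mathbf a)\|_\pm^2 , \tag{A6}
$$

where $\check\psi$ is the inverse Fourier transform. The right side lies between two constant multiples of $\|F\|_\pm^2$, uniformly in $L$. The same calculation with Eq. (A1) gives

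$$
\int d\mathbf k\,\|[\psi_{\mathbf k},g]F\|_+^2\le CL^{-1}\|F\|_-^2 . \tag{A7}
$$

Take $L=\kappa^{1/4}$ and write $H_{\mathbf k}=\psi_{\mathbf k}(gSy+f)$, so that $\psi_{\mathbf k}y=GH_{\mathbf k}$.

If $|v_k-1|>\vartheta$, then $|\xi|\ge2\alpha\kappa$ on the Fourier support of $H_{\mathbf k}$. Hence $\|\psi_{\mathbf k}y\|_-\le C\kappa^{-1}\|H_{\mathbf k}\|_+$.

If $|v_k-1|\le\vartheta$, we use $(1-G_{\mathbf k}gS)^{-1}=1+\mathcal R_{\mathbf k}gS$ to write

$$
\psi_{\mathbf k}y=\mathcal R_{\mathbf k}\big([\psi_{\mathbf k},g]Sy+\psi_{\mathbf k}f\big)+(1+\mathcal R_{\mathbf k}gS)(G-G_{\mathbf k})H_{\mathbf k}.
$$

By Eqs. (A3) and (A4), both cases obey

$$
\|\psi_{\mathbf k}y\|_-\le C\big(\|[\psi_{\mathbf k},g]Sy\|_++\|\psi_{\mathbf k}f\|_++L^2\kappa^{-1}\|H_{\mathbf k}\|_+\big).
$$

Squaring, integrating over $\mathbf k$, and using Eqs. (A6) and (A7) gives

$$
\|y\|_-\le C(L^{-1/2}+L^2/\kappa)\|y\|_-+C\|f\|_+ .
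$$

For large $\kappa$ the first term can be absorbed, which proves Eq. (A5). Taking $g=0$ gives the same bound for $G$.

### 4. The full resolvent far from resonance

This step is needed only for bosons. One atom of a pair may now be slow enough to remain in the source, so we must show that its coupling to the fast partner is weak.

We claim that, for a suitable $C_0$, the resolvent exists whenever $|E|\ge\alpha\kappa$ and $\eta\ge C_0/\kappa$. We also claim that

$$
\|\mathcal RgSF\|_-\le C(1+\eta^{-1}\kappa^{-1/2})\|F\|_- \tag{A8}
$$

if the Fourier support of $F$ lies in $|\xi|\le\alpha\kappa/2$.

Take $E>0$; for $E<0$ the two components exchange roles. Choose smooth momentum cutoffs $P$ and $Q$, both functions of $\xi/\kappa$, such that:

- $P=1$ for $\xi\le-3\alpha\kappa/4$, and $P=0$ for $\xi\ge-\alpha\kappa/2$;
- $Q=0$ for $\xi\le-\alpha\kappa/4$, and $Q=1$ for $\xi\ge0$.

Then $PQ=0$. The operators $P$ and $1-Q$ are convolutions with Schwartz kernels of width $1/\kappa$. By Eq. (A1),

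$$
\|[P,g]F\|_++\|[Q,g]F\|_+\le C\kappa^{-1/2}\|F\|_- . \tag{A9}
$$

Let $y=(u,w)^T\in L^2$ solve $y=G(gSy+f)$. Split it as $u_1=Qu$, $u_2=u-u_1$, $w_1=Pw$, $w_2=w-w_1$. Let $\Theta$ be the sum of the $\|\cdot\|_-$ norms of these four functions.

On the Fourier supports of $u_2$ and $w_2$, the corresponding entries of $G$ are $O(1/\kappa)$. Therefore

$$
\|u_2\|_-+\|w_2\|_-\le C\kappa^{-1}(\Theta+\|f\|_+).
$$

For $u_1$, we integrate Eq. (A2) over time and use $Qgw_1=[Q,g]w_1$:

$$
\|u_1\|_-\le C\|Q(gw+f_1)\|_+\le C(\kappa^{-1/2}\Theta+\|f\|_+).
$$

For $w_1$, we use $\|G\|\le1/\eta$, the identity $Pgu_1=[P,g]u_1$, and the two preceding bounds:

$$
\|w_1\|_-\le\eta^{-1}\|P(gu+f_2)\|_{L^2}\le C\eta^{-1}\big(\kappa^{-1}\Theta+\kappa^{-1/2}\|f\|_++\|Pf\|_{L^2}\big).
$$

Add the three inequalities. If $C_0$ and $\kappa$ are large, the terms in $\Theta$ can be absorbed. Setting $f=0$ gives injectivity, and hence existence of $\mathcal R$. For $f=gSF$ we have $PF=0$, so $\|Pf\|_{L^2}\le C\kappa^{-1/2}\|F\|_-$ by Eq. (A9). This proves Eq. (A8).

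## Appendix B: Proofs of Theorems 1 and 2

### 1. The error bound

Remove the carrier $e^{i\kappa s}$. Denote the tangent-plane resolvents at $\kappa\hat{\mathbf n}$ by $G_0$ and $\mathcal R_0=(\lambda-B_0)^{-1}$. The exact and approximate initial data are

$$
\phi=(2\pi)^{-D/2}e^{i(\mathbf k-\kappa\hat{\mathbf n})\cdot\mathbf x}\mathbf e_j,\qquad\phi_0=(2\pi)^{-D/2}e^{i\omega s+i\mathbf q\cdot\mathbf b}\mathbf e_j .
$$

They satisfy $\|\phi-\phi_0\|_-\le C/\kappa$. Let $\Xi^0=e^{tB_0}\phi_0$, and put $\epsilon_1=1$, $\epsilon_2=-1$.

Both initial data have exactly the free frequency $\epsilon_j\omega$. By Duhamel's formula, the Laplace transforms of $\Xi$ and $\Xi^0$ are $Z/(\lambda-i\epsilon_j\omega)$ and $Z_0/(\lambda-i\epsilon_j\omega)$, where

$$
Z=(1+\mathcal RgS)\phi,\qquad Z_0=(1+\mathcal R_0gS)\phi_0 .
$$

Subtracting the equations $Z=\phi+GgSZ$ and $Z_0=\phi_0+G_0gSZ_0$ gives

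$$
Z-Z_0=(1+\mathcal RgS)\big[\phi-\phi_0+(G-G_0)F\big],\qquad F=gSZ_0 . \tag{B1}
$$

By Eq. (A4), $Z_0$ is bounded pointwise, uniformly in $\lambda$. Write $f^{\mathbf a}=f(\cdot+\mathbf a)$ and $y=Z_0-\phi_0$. Then

$$
(\lambda-B_0)(y^{\mathbf a}-y)=(g^{\mathbf a}-g)SZ_0^{\mathbf a}+gS(\phi_0^{\mathbf a}-\phi_0).
$$

A second use of Eq. (A4) gives $\|F^{\mathbf a}-F\|_+\le C\delta_\kappa$ for $|\mathbf a|\le\kappa^{-1/2}$.

Let $F_1$ be $F$ smoothly filtered to momenta below $\sqrt\kappa$. The filter is a Schwartz kernel of width $\kappa^{-1/2}$ and integral one, and its Laplacian has integral zero. Consequently

$$
\|F-F_1\|_+\le C\delta_\kappa,\qquad\|\nabla^2F_1\|_+\le C\kappa\delta_\kappa .
$$

Apply Eq. (A3) to $F_1$, and the separate bounds on $G$ and $G_0$ to $F-F_1$. Equations (A5) and (B1) then give

$$
\|Z-Z_0\|_-\le C\delta_\kappa\qquad(|E|\le\alpha\kappa). \tag{B2}
$$

Now choose $\eta=\eta_0+(1+t)^{-1}$. In cases 2 and 3 this satisfies $\eta\ge C_0/\kappa$, provided $c$ is small and $\kappa$ is large. We estimate

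$$
J=\int dE\,\frac{\|Z-Z_0\|_-^2}{|\lambda-i\epsilon_j\omega|^2}.
$$

The range $|E|\le\alpha\kappa$ contributes at most $C\delta_\kappa^2/\eta$. In the remaining range the denominator is at least $E^2/4$, and $\phi$ and $Z_0$ contribute $O(1/\kappa)$. It remains to bound the contribution of $\mathcal RgS\phi$:

- For fermions, unitarity gives $\int\|\mathcal Rf\|_{L^2}^2dE=\pi\|f\|_{L^2}^2/\eta$, so it is $O(\kappa^{-2}\eta^{-1})$.
- For bosons, Eq. (A8) bounds it by $C\kappa^{-1}(1+\eta^{-2}\kappa^{-1})\le C\kappa^{-1}(1+\eta^{-1})$.

Thus $J\le C\delta_\kappa^2(1+t)$. The transforms are analytic to the right of this line and obey the same bounds there. The Paley-Wiener and Plancherel theorems therefore give

$$
\int_0^t\|\Xi-\Xi^0\|_-^2\,dt'\le C\delta_\kappa^2(1+t)e^{2\eta_0t},\qquad\int_0^t\|\Xi^0\|_-^2\,dt'\le C(1+t)e^{2\eta_0t}. \tag{B3}
$$

Inserting these into Eq. (5) and applying the Cauchy-Schwarz inequality proves Theorem 1. ∎

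### 2. The threshold

Appendix A excludes spectrum with $\eta>\max(\eta_0,C_0/\kappa)$, which gives the upper bounds in Theorem 2. The essential spectrum is the imaginary axis, so $\Lambda_\kappa\ge0$.

Suppose $A_{\max}>\pi/2$, and fix $0<\eta_1<\lambda_*$. Choose $\hat{\mathbf n}$ along a line with $\|T_\ell(\eta_1)\|>1$. Consider the compact operator

$$
X(\eta)=\sqrt g\,(\eta-ih)^{-1}\sqrt g .
$$

With the carrier removed, $X(\eta_1)$ converges strongly to $\sqrt g\,(\eta_1-\partial_s)^{-1}\sqrt g$, by dominated convergence in Fourier space. This limit acts on each line as $T_\ell(\eta_1)^\dagger$. By continuity in $\mathbf b$, its norm exceeds one. Hence $\|X(\eta_1)\|>1$ for large $\kappa$.

The norm $\|X(\eta)\|$ is continuous and tends to zero as $\eta\to\infty$. It therefore equals one at some $\lambda_\kappa>\eta_1$. At that point choose singular vectors with $Xf_2=f_1$ and $X^\dagger f_1=f_2$, and set

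$$
u=(\lambda_\kappa-ih)^{-1}\sqrt g\,f_2,\qquad w=(\lambda_\kappa+ih)^{-1}\sqrt g\,f_1 .
$$

Then $B(u,w)^T=\lambda_\kappa(u,w)^T$. Take the largest such $\lambda_\kappa$. Since $\eta_1<\lambda_*$ was arbitrary, the upper bound shows that $\lambda_\kappa\to\lambda_*$.

Finally, let $U=e^{tB^\dagger}$. The bosonic commutation relations imply that the diagonal blocks of $UU^\dagger$ are $1+2U_{12}U_{12}^\dagger$ and $1+2U_{21}U_{21}^\dagger$. The total atom number is $N_{\rm tot}=\|U_{12}\|_{\rm HS}^2+\|U_{21}\|_{\rm HS}^2$, where HS denotes the Hilbert-Schmidt norm. Hence $e^{2\lambda_\kappa t}\le\|U\|^2\le2+2N_{\rm tot}$. ∎

## Appendix C: Proof of Theorem 3

### 1. Stationary densities

Here $\eta_0=0$. Equation (A2) shows that $\partial_\lambda G_0$ is uniformly bounded from $\|\cdot\|_+$ to $\|\cdot\|_-$. Since

$$
\partial_\lambda Z_0=(1+\mathcal R_0gS)(\partial_\lambda G_0)gSZ_0,
$$

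the function $Z_0$ is bounded and Lipschitz in $\lambda$, in the norm $\|\cdot\|_-$, up to the imaginary axis. It is also Lipschitz in $p$.

Let $Z_{p,j}$ be its value at $\lambda=i\epsilon_j\omega$, and set $\Xi^{\rm st}=e^{i\epsilon_j\omega t}Z_{p,j}$. The Laplace transform of $\Xi^0-\Xi^{\rm st}$ is bounded by $C\min(1,|\lambda-i\epsilon_j\omega|^{-1})$. Together with Eq. (B3), this gives

$$
\int_0^t\|\Xi-\Xi^{\rm st}\|_-^2\,dt'\le C(\delta_\kappa^2t+1). \tag{C1}
$$

Therefore $\Gamma=\Gamma^{\rm st}+O(\delta_\kappa t+\sqrt t)$, where

$$
\Gamma^{\rm st}_{ij}=I_t(\epsilon_j\omega'-\epsilon_i\omega)\,\langle Z_{p,i},g\sigma_1Z_{p',j}\rangle . \tag{C2}
$$

Because $|xI_t(x)|\le2$, we may set $\epsilon_j\omega'=\epsilon_i\omega$ in the inner product at the cost of an $O(1)$ error.

Apart from the factor $(2\pi)^{-D/2}e^{i\mathbf q\cdot\mathbf b}$, the function $Z_{p,1}$ is the solution $y$ of Eq. (11) that defines $r$ and $\tau$. Likewise, $Z_{p',2}$ at $\omega'=-\omega$ is the solution $\tilde y$ with $\tilde w\sim e^{-i\omega s}$ at $-\infty$ and $\tilde u\to0$ at $+\infty$. The Wronskian $u\tilde w-w\tilde u$ is constant, so $\tilde w\sim\tau e^{-i\omega s}$ at $+\infty$.

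Any two solutions of Eq. (11) satisfy $(w^*\tilde w)'=\pm g\,y^\dagger\sigma_1\tilde y$. Integration along the line gives

$$
\int g\,y^\dagger\sigma_1y\,ds=\pm\mathcal N,\qquad\int g\,y^\dagger\sigma_1\tilde y\,ds=\mathcal M,\qquad\int g\,\tilde y^\dagger\sigma_1\tilde y\,ds=\mathcal N .
$$

Since $\mathcal N$ is even in $\omega$, this proves Eq. (13).

### 2. Relative number variance

Regard $\Gamma$ as an operator on functions supported in the bin. The Jacobian of Eq. (4) is $1+O(1/\kappa)$, which is within our error. Wick's theorem gives

$$
\mathrm{Var}(\hat N_1-\hat N_2)=\langle\hat N_1+\hat N_2\rangle\pm\|\Gamma_{11}\|_{\rm HS}^2\pm\|\Gamma_{22}\|_{\rm HS}^2-2\|\Gamma_{12}\|_{\rm HS}^2 . \tag{C3}
$$

The pointwise estimate is not sufficient for the last three terms, so we use the trace norm.

Define $W\varphi=\sqrt g\sum_j\int dp\,\varphi_j(p)\,\Xi_{p,j}$, with values in $L^2((0,t)\times\mathbb R^D)$, and define $W_{\rm st}$ similarly. Then $\Gamma=W^\dagger\sigma_1W$ and $\Gamma^{\rm st}=W_{\rm st}^\dagger\sigma_1W_{\rm st}$. By Eq. (C1),

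$$
\|W-W_{\rm st}\|_{\rm HS}\le C(\delta_\kappa\sqrt t+1),\qquad\|W_{\rm st}\|_{\rm HS}\le C\sqrt t .
$$

The trace norm of $\Gamma-\Gamma^{\rm st}$ is therefore $O(\delta_\kappa t+\sqrt t)$.

Both operators are bounded uniformly in $t$ and $\kappa$. For $\Gamma^{\rm st}$, this follows from Plancherel's theorem in time and the Cauchy-Schwarz inequality in $\mathbf q$. For fermionic $\Gamma$, it follows because the covariance is a projection.

For bosonic $\Gamma$ we use Kato's smoothing argument [17]. Let $f$ be a wave packet with momenta in the bin, and take $\eta=(1+t)^{-1}$. Plancherel's theorem in $(t,\mathbf b)$ at fixed $s$ gives

$$
\int\|Gf\|_-^2\,dE\le C\|f\|_{L^2}^2 .
$$

We have $\mathcal Rf=(1+\mathcal RgS)Gf$, so Eq. (A5) controls the range $|E|\le\alpha\kappa$. Outside this range, $\|Gf\|_-\le C\|f\|_{L^2}/|E|$, and Eq. (A8) gives $\|\mathcal Rf\|_-^2\le C\kappa\|f\|_{L^2}^2/E^2$. The integral over $E$ is again at most $C\|f\|_{L^2}^2$, so $\|W\|\le C$.

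The difference of two squared Hilbert-Schmidt norms is at most the trace norm of the difference times the sum of the operator norms. We may therefore replace $\Gamma$ by $\Gamma^{\rm st}$ in Eq. (C3), with error $O(\delta_\kappa t+\sqrt t)$.

Finally, use $\int|I_t(x)|^2dx=2\pi t$, the bound $|I_t(x)|\le\min(t,2/|x|)$, and the Lipschitz continuity of the inner product in Eq. (C2). The bin is symmetric in $\omega$, so

$$
\|\Gamma^{\rm st}_{12}\|_{\rm HS}^2=\frac t{2\pi}\int_{-\Omega}^{\Omega}d\omega\iint_{\mathcal Q^2}d\mathbf q\,d\mathbf q'\,|\widetilde{\mathcal M}(\omega,\mathbf q'-\mathbf q)|^2+O(\ln(2+t)).
$$

The diagonal blocks obey the same formula with $\widetilde{\mathcal N}$. By Eq. (13),

$$
\langle\hat N_j\rangle=\frac{t|\mathcal Q|}{2\pi}\int_{-\Omega}^{\Omega}\widetilde{\mathcal N}(\omega,0)\,d\omega+O(\delta_\kappa t+\sqrt t).
$$

This integral is positive by Eq. (17) and continuity. Substitution into Eq. (C3) gives Eq. (14). ∎
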